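# Large Representation Recurrences in Unitary Matrix Models: Present at the Saddle Point, Absent from the Integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karczmarek and Semenoff reported that the expectation value of the rank $k$ symmetric character in a large $N$ unitary matrix model is approximately periodic in $k/N$, and they conjectured the period. We prove that the character of the saddle point matrix does recur, and we find the position, height and width of every recurrence. The conjectured period is correct in the Gross-Witten model and must be modified in general. We then prove that the recurrences do not survive integration over the matrix. In the Gross-Witten model, for both $U(N)$ and $SU(N)$, the expectation value is log-concave in the highest weight at every finite $N$. For symmetric representations we derive its large $N$ limit at every coupling and every $k/N$. Periodicity is also excluded for a wide class of analytic actions, including that of free $\mathcal N=4$ Yang-Mills theory on a sphere.

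## 1 Introduction and Results

Integrals over one unitary matrix describe two-dimensional lattice gauge theory [1] and the thermal holonomy of gauge theories on a three-sphere [2]. In the second setting, the average of a character is the Polyakov loop of a heavy quark. We are concerned with the symmetric representation $\mathcal S_k$ when $x=k/N$ stays finite at large $N$. Write

$$
W_k=e^{-N\Gamma_k}=\langle \mathrm{Tr}_{\mathcal S_k}U\rangle=\frac{\int[dU]\,e^{-S[U]}\,\mathrm{Tr}_{\mathcal S_k}U}{\int[dU]\,e^{-S[U]}},\tag{1}
$$

where $S$ is a real class function. The eigenvalues of $U$ are $z_j=e^{i\phi_j}$, and $\Delta$ is their Vandermonde determinant. Our main example is the Gross-Witten model,

$$
S=-g\,(\mathrm{Tr}\,U+\mathrm{Tr}\,U^\dagger),\qquad g=N/\lambda .\tag{2}
$$

Here $\frac1N\mathrm{Tr}\,U$ tends to $p=1/\lambda$ for $\lambda\ge2$ and to $p=1-\lambda/4$ for $\lambda\le 2$.

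The literature contains two incompatible answers for (1). Grignani, Karczmarek and Semenoff [3] replaced the eigenvalues by their density $\rho$ and continued the result analytically in $x$, which gives a smooth $\Gamma_k$. Karczmarek and Semenoff [4] kept the eigenvalues discrete and found numerically that the character returns periodically to its maximum. They concluded that the saddle point approximation to (1) is valid while the continuum approximation fails. They conjectured that the period in $x$ is $2\pi\rho_{\max}$, and they expected recurrences for other representations and in $\mathcal N=4$ Yang-Mills theory.

Okuyama [5] later found numerical agreement between the continuum answer, with a one-loop correction, and the exact $U(100)$ Gross-Witten integral. For single-trace actions on $U(N)$, (1) is a ratio of Toeplitz minors, for which exact identities and fixed-symbol asymptotics are available [6]. Here, however, both the symbol and the representation grow with $N$. We know of no proof of either answer.

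This paper settles the question. Call $V$ *admissible* if it is real-analytic on the circle and has a unique global minimum $\phi_*$, with $V''(\phi_*)>0$. The Gross-Witten potential is admissible at every coupling. For the action $S=N\sum_jV(\phi_j)$, define

$$
u(z)=\int d\phi\,\rho(\phi)\ln|z-e^{i\phi}|,\qquad H=-u(e^{i\phi_*}),\qquad x_m=(2m+1)\pi\rho(\phi_*)-\tfrac12 .\tag{3}
$$

We prove five results.

1. **The saddle point character recurs.** Let $V$ be admissible, and let $\hat U\in U(N)$ be a global minimizer of $S-\ln|\Delta|^2$. There are numbers $C_N=e^{N(H+o(1))}$ and $k_m=N(x_m+o(1))$, $m=0,1,\dots$, such that, uniformly for bounded $k/N$,
$$
\frac{|\mathrm{Tr}_{\mathcal S_k}\hat U|}{C_N}=\frac{1}{(1+\kappa_m^2)^{1/4}}\exp\left[-\frac{(k-k_m)^2}{NV''(\phi_*)(1+\kappa_m^2)}\right]+o(1).\tag{4}
$$
Here $k_m$ is the peak nearest to $k$, and $\kappa_m=2\pi(2m+1)\rho'(\phi_*)/V''(\phi_*)$. The period is therefore $2\pi\rho(\phi_*)$, and is set by the density at the minimum of the potential. In the Gross-Witten model it equals $2\pi\rho_{\max}$, and all peaks have asymptotically the same height.

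2. **The curve between the peaks is explicit at strong coupling.** In the model (2) with $p<\frac12$, let $\tilde U$ be the discretized matrix used in [4], defined by $\int_{-\pi}^{\tilde\phi_j}\rho=(j-\frac12)/N$. Put $\epsilon=(-1)^{N+1}$ and $a_m=2p\sqrt{m(m+1)}$. For $x$ in any compact subset of $(0,\infty)$, there is a $c>0$ with
$$
\mathrm{Tr}_{\mathcal S_k}\tilde U=\frac{g^k}{k!}+\sum_{m\ge1}\epsilon^m\Big(1+\frac1m\Big)^{\frac{k-mN}{2}}J_{k-mN}(Na_m)+O\big(e^{N(\sigma(x)-c)}\big).\tag{5}
$$
The exponential envelope of this expression is $e^{N\sigma(x)}$, where
$$
\sigma=\max_{m\ge0}\sigma_m,\qquad \sigma_m(x)=\min_{y\in\mathbb R}\Big[p\,\big|(m+1)e^y-me^{-y}\big|-(x-m)y\Big].\tag{6}
$$

3. **The Gross-Witten expectation value never recurs.** Let $W_\mu$ be the average of the character with highest weight $\mu$. For both $U(N)$ and $SU(N)$, at every $N$ and every $g>0$, we have $W_\mu>0$ and
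$$
W_\mu W_\nu\le W_{(\mu+\nu)/2}^{\,2}\tag{7}
$$
whenever $(\mu+\nu)/2$ is integral. In particular $\Gamma_k$ is convex in $k$, so once $W_k$ has started to decrease it cannot rise again.

4. **The continuum answer is the true large $N$ limit.** In the model (2), for both groups, every $\lambda>0$ and $k/N\to x>0$,
$$
\Gamma_k\to\int_0^x\ln t(x')\,dx',\qquad (1+x)\,t-\frac xt=\lambda x(1+x)-p,\tag{8}
$$
where $t(x)$ is the positive root. For $U(N)$ there are also bounds at finite $N$. If the diagram $\mu$ has $n$ boxes, $r$ rows and $f^\mu$ standard tableaux, then
$$
\mathbb P(L\le N-r)\;\le\;\frac{W_\mu}{g^nf^\mu/n!}\;\le\;1.\tag{9}
$$
Here $L$ is the length of the longest decreasing subsequence of a uniform random permutation whose size is Poisson with mean $g^2$. If $p<\frac12$ and $r\le(1-2p-\delta)N$ with $\delta>0$, the left side is $1-O(e^{-cN})$, however long the rows are.

5. **Periodicity fails for general actions.** For $U(N)$, admissible $V$ and any $\delta>0$, there is a $y>0$ such that, for large $N$ and all $k$,
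$$
\tfrac1N\ln|W_k|\le H-y\,(k/N-x_0-\delta).\tag{10}
$$
Hence the saddle point value is exponentially too large at every $k_m$ with $m\ge1$. For both groups, and for multi-trace actions obeying the analyticity condition of Section 4, we have $|W_k|\le e^{CN-yk}$ with $C$ and $y>0$ independent of $N$ and $k$.

The discrepancy is large. At $p=0.45$, a value used in [4], the first recurrence lies at $x_1=2.35$, where $\frac1N\ln|\mathrm{Tr}_{\mathcal S_k}\hat U|$ reaches $0.45$. But (9) gives $-\Gamma_k\le x\ln(ep/x)$ for every $U(N)$, and this is below $-1.5$ at $x=2.35$. The conclusion of [4] must thus be reversed: the continuum approximation gives the right answer, and freezing the eigenvalues does not.

Section 2 treats the frozen matrices and proves Results 1 and 2. Section 3 treats the full Gross-Witten integral and proves Results 3 and 4. Section 4 proves Result 5 and gives examples.

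## 2 Character at the saddle point

We use the following standard facts. The equilibrium measure $\rho$ is characterized by the existence of a constant $\ell$ with

$$
u(e^{i\phi})-\tfrac12V(\phi)\le\ell,\qquad\text{with equality on the support of }\rho .\tag{11}
$$

The eigenvalues of $\hat U$ are weighted Fekete points, and their empirical distribution converges weakly to $\rho$ [10]. For random $U\in U(N)$, the empirical distribution lies outside any given weak neighborhood of $\rho$ with probability at most $e^{-cN^2}$ [11]. Changing the coefficient $N$ of $V$ by one changes the action by $O(N)$ and affects neither statement.

The generating function of the characters is $\sum_kt^k\,\mathrm{Tr}_{\mathcal S_k}U=1/\det(1-tU)$. Its partial fraction expansion, also used for the Gaussian model in [12], gives

$$
\mathrm{Tr}_{\mathcal S_k}U=\sum_j\frac{z_j^k}{\prod_{l\ne j}(1-z_l/z_j)} .\tag{12}
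$$

Rotate so that $\phi_*=0$, and let $\phi_j\in(-\pi,\pi]$ be the angles of $\hat U$. Define

$$
\chi(\phi)=e^{-NV(\phi)/2}\prod_j2\sin\frac{\phi-\phi_j}2,\qquad K=k+\frac N2 .
$$

Since $z_j-z_l=2ie^{i(\phi_j+\phi_l)/2}\sin\frac{\phi_j-\phi_l}{2}$, equation (12) becomes

$$
|\mathrm{Tr}_{\mathcal S_k}\hat U|=\Big|\sum_j\frac{e^{iK\phi_j-NV(\phi_j)/2}}{\chi'(\phi_j)}\Big| .\tag{13}
$$

To evaluate this sum we need the eigenvalues to an accuracy finer than their spacing.

**An exact differential equation.** We follow the method of Stieltjes, which was applied to equilibrium measures on the line in [13]. The saddle point equations are

$$
\sum_{l\ne j}\cot\frac{\phi_j-\phi_l}2=NV'(\phi_j).
$$

The functions $w_j=\cot\frac{\phi-\phi_j}2$ obey $w_jw_l=(w_j-w_l)\cot\frac{\phi_j-\phi_l}2-1$, so

$$
\sum_{j\ne l}w_jw_l=2N\sum_jw_jV'(\phi_j)-N(N-1).
$$

Now use $\chi'/\chi=\frac12\sum_jw_j-\frac N2V'$ and $w_j'=-\frac12(1+w_j^2)$. The result is $\chi''+N^2Q_N\chi=0$, with

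$$
Q_N=\frac{1-V'^2}4+\frac{V''}{2N}+\frac1{2N}\sum_j\big(V'(\phi)-V'(\phi_j)\big)\cot\frac{\phi-\phi_j}2 .\tag{14}
$$

The summand is smooth in both angles, so $Q_N$ converges to a limit $Q$ together with all its derivatives. By Sturm comparison, $\chi$ has $\frac N\pi\int\sqrt{\max(Q,0)}+o(N)$ zeros in any interval. Hence $\pi\rho=\sqrt{\max(Q,0)}$, and $\rho$ is continuous.

Next we check that $\rho(0)>0$. Inside the unit disc, $|z|\,\partial u/\partial|z|$ equals $\frac12$ minus $\pi$ times the harmonic extension of $\rho$. Therefore, uniformly in $\phi$ as $y\downarrow0$,

$$
u(e^{i\phi-y})=u(e^{i\phi})+y\big(\pi\rho(\phi)-\tfrac12\big)+o(y).\tag{15}
$$

The function $u$ is continuous, is harmonic off the support, and grows at infinity. Its global minimum is thus attained on the support. There (11) gives

$$
u=\tfrac12V+\ell\ge\tfrac12V(0)+\ell\ge u(1).
$$

So $z=1$ is a global minimum of $u$, and $H=-\frac12V(0)-\ell$. Equation (15) then forces $\pi\rho(0)\ge\frac12$.

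**The eigenvalues near the minimum.** On a small fixed interval $\mathcal I$ around $0$, the function $\omega=\sqrt{Q_N}$ is bounded away from zero and tends smoothly to $\pi\rho$. Introduce Prüfer variables by $\chi=A\sin\theta$ and $\chi'=N\omega A\cos\theta$, with $A>0$. They satisfy

$$
\theta'=N\omega+\frac{\omega'}{2\omega}\sin2\theta,\qquad \frac{A'}A=-\frac{\omega'}\omega\cos^2\theta .\tag{16}
$$

Let a subscript $0$ on $A,\theta,\omega,\omega'$ denote the value at $\phi=0$. In the window $|\phi|\le N^{-2/5}$, equation (16) gives

$$
A=A_0\big(1+O(N^{-2/5})\big),\qquad \theta=\theta_0+N\omega_0\phi+\tfrac12N\omega_0'\phi^2+O(N^{-1/5}).
$$

Put $\xi_n=(\pi n-\theta_0)/N\omega_0$. The zero at which $\theta=\pi n$ then satisfies

$$
\phi=\xi_n-\frac{\omega_0'}{2\omega_0}\xi_n^2+O(N^{-6/5}),\qquad \chi'=(-1)^nN\omega_0A_0\,(1+o(1)).\tag{17}
$$

The zeros outside the window are controlled by the minimality of $\hat U$. Varying one eigenvalue with the others fixed shows that $|\chi(\phi)/2\sin\frac{\phi-\phi_j}2|$ is largest at $\phi=\phi_j$. Thus, for every $j$,

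$$
|\chi'(\phi_j)|\ge\tfrac12\max|\chi|\ge\tfrac14A_0 .
$$

Outside the window $N(V-V(0))\ge cN^{1/5}$, so those terms of (13) are negligible.

**Summing the peaks.** Substituting (17) into (13) gives

$$
|\mathrm{Tr}_{\mathcal S_k}\hat U|=\frac{e^{-NV(0)/2}}{N\omega_0A_0}\Big|\sum_{n\in\mathbb Z}(-1)^ne^{iK\xi_n-NB\xi_n^2}+o(\sqrt N)\Big|,\qquad B=\frac{V''(0)}4+\frac{iK\omega_0'}{2N\omega_0}.
$$

The error is $o(\sqrt N)$ because each term in the window has relative error $O(N^{-1/5})$, while the moduli of the terms add up to $O(\sqrt N)$. Write $(-1)^n=e^{-i(N\omega_0\xi_n+\theta_0)}$ and apply Poisson summation:

$$
|\mathrm{Tr}_{\mathcal S_k}\hat U|=\frac{e^{-NV(0)/2}}{A_0\sqrt{\pi N|B|}}\,\Big|\sum_{m\in\mathbb Z}e^{-i(2m+1)\theta_0}\,e^{-(k-k_m)^2/4NB}+o(1)\Big|,
$$

where $k_m=(2m+1)N\omega_0-N/2$.

The $k_m$ are separated by distances of order $N$, and those with $m<0$ lie below $-N/2$. A term matters only if $|k-k_m|\le N^{2/3}$, and in that case $B=\frac14V''(0)(1+i\kappa_m)+o(1)$. This is (4), with

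$$
C_N=\frac{2e^{-NV(0)/2}}{A_0\sqrt{\pi NV''(0)}} .
$$

It remains to find $A_0$. By (16), the average of $\ln|\chi|$ over $\mathcal I$ is $\ln A_0+O(1)$. The same average is $N(\ell+o(1))$. This follows from weak convergence and (11), because $\int_{\mathcal I}\ln|2\sin\frac{\phi-\phi'}2|\,d\phi$ is continuous in $\phi'$. Hence $\frac1N\ln C_N\to-\frac12V(0)-\ell=H$, which completes Result 1.

**The curve between the peaks.** Now take $2\pi\rho=1+2p\cos\phi$ with $p<\frac12$, so that $g=Np$. Define

$$
F(t)=\det(1-t\tilde U),\qquad E(t)=te^{p(t-1/t)},\qquad t=e^{y+i\phi}.
$$

On the unit circle $E=e^{i(\phi+2p\sin\phi)}$. The zeros of $F$ are therefore exactly the zeros of $1-\epsilon E^N$ on that circle, and all are simple.

For a large constant $\Lambda$, consider the compact annular region

$$
D=\{|y|\le\Lambda,\ 1+2p\cosh y\cos\phi\ge0\}=\{|y|\le Y(\phi)\},
$$

where $Y$ is positive and continuous. We have

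$$
\ln|E|=y\Big(1+2p\,\frac{\sinh y}y\cos\phi\Big).
$$

The bracket is positive on $D$, hence also on a slightly larger region $D'=\{|y|\le Y(\phi)+\delta\}$.

Define a piecewise analytic function $X$ to be $Fe^{gt}$ in the hole of $D'$, $Fe^{gt}/(1-\epsilon E^N)$ in $D'$, and $Fe^{gt}/(-\epsilon E^N)$ outside $D'$. It has no zeros or poles, and $X(\infty)=1$ because $\det\tilde U=1$. Its multiplicative jumps across the inner and outer boundaries are $1-\epsilon E^{N}$ and $1-\epsilon E^{-N}$, both of which are $1+O(e^{-cN})$. So $\ln X$ is the Cauchy integral of exponentially small jumps. On $D$ this gives

$$
\frac1{F(t)}=\frac{e^{gt}\,(1+\eta(t))}{1-\epsilon E(t)^N},\qquad \eta\text{ analytic},\quad\eta=O(e^{-cN}).
$$

Extract the coefficient of $t^k$ on a fixed circle in $D$ of radius less than one. On that circle $|E|\le e^{-c_1}$ with $c_1>0$, so

$$
\mathrm{Tr}_{\mathcal S_k}\tilde U=\sum_{m\ge0}\epsilon^m\oint\frac{dt}{2\pi it}\,e^{Nf_m}(1+\eta),\qquad f_m=(m+1)pt-\frac{mp}t-(x-m)\ln t .\tag{18}
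$$

Without $\eta$, these integrals are the terms displayed in (5), by the generating function of the Bessel functions.

We must bound the terms containing $\eta$. Those with $m>M$ add up to $O(e^{N(C-Mc_1)})$, which is small enough for a large fixed $M$. For each $m\le M$, it suffices to find a contour in $D$ on which

$$
\mathrm{Re}f_m=p\big((m+1)e^y-me^{-y}\big)\cos\phi-(x-m)y\le\sigma(x).
$$

Let $y_m$ be the minimizer in (6), and take $\Lambda>|y_m|$ for all $m\le M$. At each angle, choose the point of $[-Y(\phi),Y(\phi)]$ nearest to $y_m$. There are three cases.

- If $y=y_m$, then $\mathrm{Re}f_m\le\sigma_m$ by (6).
- If $y=-Y(\phi)>y_m$, then $1+2p\cosh y\cos\phi\le0$ along the radial segment from $y_m$ to $-Y$. On it, $\partial_y\mathrm{Re}f_m=m(1+2p\cosh y\cos\phi)+pe^y\cos\phi-x<0$. So again $\mathrm{Re}f_m\le\sigma_m$.
- If $y=Y(\phi)<y_m$, then $y_m>0$, which requires $x>m$. Thus $x-m\ge v$, where $v=x-\lfloor x\rfloor$. Also $2p\cosh y\cos\phi=-1$, so $\cos\phi<0$ and $2pe^y\ge1$. Hence $\mathrm{Re}f_m\le-vy\le v\ln2p$.

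To finish the last case, note that $\sigma_{\lfloor x\rfloor}(x)\ge v\ln2p$. Indeed, the bracket in (6) with $m=\lfloor x\rfloor$ is nonnegative for $y\le0$. For $y\ge0$ it is at least $pe^y-vy\ge v\ln(ep/v)\ge v\ln 2p$. This proves (5).

Carrying out the minimization gives $\sigma_0=x\ln(ep/x)$. For $m\ge1$, with $d=|x-m|$, it gives

$$
\sigma_m=\frac{x-m}2\ln\Big(1+\frac1m\Big)+\begin{cases}0,&d\le a_m,\\ \sqrt{d^2-a_m^2}-d\,\mathrm{arccosh}(d/a_m),&d\ge a_m.\end{cases}\tag{19}
$$

By Debye's expansions [14], the $m$th term of (5) has size $e^{N\sigma_m}$ up to a power of $N$. For $d<a_m$ it also carries a cosine, whose phase changes by $\arccos((x-m)/a_m)+o(1)$ between consecutive $k$. Two consecutive cosines cannot both be small. Therefore, wherever a single $m$ attains the maximum in (6) and $d\ne a_m$,

$$
\tfrac1N\ln\big(|\mathrm{Tr}_{\mathcal S_k}\tilde U|+|\mathrm{Tr}_{\mathcal S_{k+1}}\tilde U|\big)\to\sigma(x).
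$$

Each $\sigma_m$ has maximum $p$, attained at $x_m=m+(2m+1)p$. Kinks occur where the dominant $m$ changes. For $p\ge1/e$, the first kink solves $x\ln(ep/x)=\frac12(x-1)\ln2$. At $p=0.45$ it lies between $1.16$ and $1.17$, to be compared with the value near $1.25$ read off at $N=45$ in [4].

## 3 Gross-Witten model with all fluctuations included

For integers $\mu_1\ge\dots\ge\mu_N$, the Weyl formulas give the familiar determinant

$$
c_\mu=\int_{U(N)}[dU]\,e^{-S}\,\mathrm{Tr}_\mu U=\det\big[I_{\mu_i-i+j}(2g)\big]_{i,j=1}^N .\tag{20}
$$

Expanding $e^{-S}$ expresses $c_\mu$ as a positive combination of the multiplicities of $\mu$ in products of fundamental and antifundamental representations. So $c_\mu>0$.

For $U(N)$ we have $W_\mu=c_\mu/c_0$. Inserting $\sum_q(\det U)^q$ restricts the integral to $SU(N)$. For that group $W_\mu=\bar c_\mu/\bar c_0$, where

$$
\bar c_\mu=\sum_{q\in\mathbb Z}c_{\mu+q\mathbf 1},\qquad\mathbf 1=(1,\dots,1).
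$$

**Log-concavity.** Lam, Postnikov and Pylyavskyy [15] proved that the following combinations of Schur functions have nonnegative Schur expansions:

$$
s_{\lfloor(\mu+\nu)/2\rfloor}\,s_{\lceil(\mu+\nu)/2\rceil}-s_\mu s_\nu,\qquad s_{\mu\vee\nu}\,s_{\mu\wedge\nu}-s_\mu s_\nu .
$$

All operations act row by row, and $\vee,\wedge$ denote maximum and minimum. The idea of applying such log-concavity to characters of $U(\infty)$, of which the Gross-Witten weight is an example, is Okounkov's [16].

Specialize the complete symmetric functions by $\sum_nh_nz^n=e^{gz}(1+Mz/g)^M$. This is the union of an exponential specialization and $M$ positive dual variables, so every Schur function takes a nonnegative value.

The coefficient of $z^n$ in $e^{gz}(1+g/Mz)^M$ is $(g/M)^Mh_{n+M}$, and it tends to $I_n(2g)$ as $M\to\infty$. The Jacobi-Trudi identity therefore gives

$$
c_\mu=\lim_{M\to\infty}(g/M)^{MN}s_{\mu+M\mathbf 1}.
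$$

The row operations commute with the shift by $M\mathbf 1$. Hence, for all highest weights,

$$
c_\mu c_\nu\le c_{\lfloor(\mu+\nu)/2\rfloor}\,c_{\lceil(\mu+\nu)/2\rceil},\tag{21}
$$

$$
c_\mu c_\nu\le c_{\mu\vee\nu}\,c_{\mu\wedge\nu}.\tag{22}
$$

Inequality (21) proves (7) for $U(N)$.

For $SU(N)$ we use the discrete Prékopa-Leindler inequality of Klartag and Lehec [17]. It states that if four positive functions on $\mathbb Z$ obey

$$
F_1(q)F_2(q')\le F_3\big(\lfloor\tfrac{q+q'}2\rfloor\big)\,F_4\big(\lceil\tfrac{q+q'}2\rceil\big)
$$

for all $q,q'$, then $\sum F_1\sum F_2\le\sum F_3\sum F_4$. Take $F_1(q)=c_{\mu+q\mathbf 1}$, $F_2(q)=c_{\nu+q\mathbf 1}$ and $F_3(q)=F_4(q)=c_{(\mu+\nu)/2+q\mathbf 1}$. The hypothesis is (21), and the conclusion is $\bar c_\mu\bar c_\nu\le\bar c_{(\mu+\nu)/2}^{\,2}$. This proves Result 3.

**A recursion in $k$.** Return to $U(N)$. For $|t|<1$, put

$$
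O=\frac1{\det(1-tU)},\qquad v_j=\frac{tz_j}{1-tz_j},\qquad R=\sum_jv_j,\qquad\mathcal D=t\partial_t .
$$

The integral of $\sum_jz_j\partial_{z_j}\big(v_j\,O\,|\Delta|^2e^{-S}\big)$ over the angles vanishes. To evaluate it, use $z_j\partial_{z_j}v_j=v_j+v_j^2$ and $z_j\partial_{z_j}O=v_jO$, together with

$$
\sum_{j\ne l}v_j\frac{z_j+z_l}{z_j-z_l}=(N-1)R+R^2-\sum_jv_j^2,\qquad \sum_jv_j\Big(z_j-\frac1{z_j}\Big)=\frac Rt-\mathrm{Tr}\,U-t(N+R).
$$

Since $\mathcal DO=RO$ and $\mathcal D^2O=(R^2+R+\sum_jv_j^2)O$, we obtain the Schwinger-Dyson equation

$$
\Big\langle\Big[\mathcal D^2+(N-1)\mathcal D+\frac gt\,\mathcal D-gt(N+\mathcal D)-g\,\mathrm{Tr}\,U\Big]O\Big\rangle=0 .
$$

Take the coefficient of $t^k$ for $k\ge1$, and use $\mathrm{Tr}\,U\;\mathrm{Tr}_{\mathcal S_k}U=\mathrm{Tr}_{\mathcal S_{k+1}}U+\mathrm{Tr}_{(k,1)}U$. In terms of the ratios $t_k=W_{k-1}/W_k$ and $b_k=W_{(k,1)}/W_k$, the result is

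$$
(N+k-1)\,t_k-\frac k{t_{k+1}}=\frac{k(N+k-1)}g-b_k .\tag{23}
$$

This relation does not close, because $b_k$ is unknown. Large $N$ factorization cannot be assumed for a quantity as small as $W_k$. The inequalities (21) and (22) take its place.

**The large $N$ limit.** First we determine $b_k$. Inequality (22) with $\mu=(k,1)$ and $\nu=(k+1)$ says that $b_k\le b_{k+1}$.

To bound $b_k$ from above, send $k\to\infty$ at fixed $N$ and $g$, and expand (20) along its first row. Only the first entry survives, since $I_{k+1}(2g)/I_k(2g)\to0$. So $b_\infty$ equals $\langle\mathrm{Tr}\,U\rangle$ in the $U(N-1)$ model with the same $g$. This is $Np+o(N)$, and it is at most $N$.

To bound $b_k$ from below, consider a fixed diagram $\mu$. Concentration of $\frac1N\mathrm{Tr}\,U$ and the Frobenius formula give $W_\mu\sim(Np)^{|\mu|}f^\mu/|\mu|!$. Thus $b_n/N\to pn/(n+1)$ for each fixed $n$. Since $b_n\le b_k\le b_\infty$ for $k\ge n$,

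$$
b_k/N\to p\qquad\text{whenever }k,N\to\infty .\tag{24}
$$

Next, let $\tau_k$ be the positive number at which the increasing function $(N+k-1)\tau-k/\tau$ equals the right side of (23). Log-concavity says $t_k\le t_{k+1}$, so (23) implies $t_k\le\tau_k\le t_{k+1}$. Therefore

$$
\tau_{k-1}\le t_k\le\tau_k .
$$

By (24), both bounds tend to the root $t(x)$ in (8) when $k/N\to x>0$.

Finally, $N\Gamma_k=\sum_{j\le k}\ln t_j$, and we must control the terms with small $j$. The definition of $\tau_j$ and $b_j\le N$ give $t_{j+1}\ge\tau_j\ge j/(2N+j)$. We also have $t_1\ge1/N$ and $t_j\le t_k$. Thus $|\ln t_j|\le C+|\ln(j/N)|$, and dominated convergence proves (8) for $U(N)$.

For $\lambda\ge2$ the root is $t=x/p$, so $\Gamma_k\to x\ln(x/ep)$. For $\lambda<2$ it is the analytically continued saddle point of [3, 5]. The argument applies equally at the critical coupling.

**Passing to $SU(N)$.** Put $d_q=c_{(k)+q\mathbf 1}/c_{(k)}$. It suffices to show that $\sum_qd_q=e^{o(N)}$, both for $k/N\to x$ and for $k=0$. The sum is at least $d_0=1$. By (21), $d_q$ is log-concave in $q$, so $d_{\pm q}\le d_{\pm1}^{\,q}$ for $q\ge0$.

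For $k=0$ we have $d_{\pm1}\le1$, because $|\det U|=1$. For $k\ge1$, inequality (21) with $\mu=(k)+\mathbf 1$ and $\nu=(k-1)$ shows that $d_1$ does not increase with $k$. Hence $d_1\le1$. Inequality (22) with $\mu=(k)-\mathbf 1$ and $\nu=0$ gives

$$
d_{-1}\le t_k\,W_{(0,-1,\dots,-1)}\le Nt_k,
$$

since the last representation has dimension $N$. Altogether $d_q\le(CN)^{|q|}$.

For large $|q|$ we use a different bound. The integral (20) is unchanged when $U$ is replaced by $e^{\pm y}U$ and $U^\dagger$ by $e^{\mp y}U^\dagger$. Taking absolute values after this replacement gives

$$
\frac{c_{(k)+q\mathbf 1}}{c_0}\le2^{N+k}\exp\big[2gN(\cosh y-1)-y|k+qN|\big].
$$

Choose $y=N^{-1/2}$ and use the $U(N)$ result $W_k\ge e^{-CN}$. This gives $d_q\le e^{C'N-|q|\sqrt N}$, so the terms with $|q|>C'\sqrt N$ add up to $O(1)$. The remaining terms add up to $e^{O(\sqrt N\ln N)}$. Thus (8) holds for $SU(N)$.

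**Arbitrary diagrams.** To prove (9), we extend the known relation between $c_0$ and monotone subsequences [18]. Skew Schur expansions of the kind we need appear in [6]. Expanding $e^{-S}$ and using orthogonality of characters gives

$$
c_\mu=\sum_{j\ge0}\frac{g^{n+2j}}{j!\,(n+j)!}\sum_{\substack{|\nu|=n+j\\ \nu\text{ has at most }N\text{ rows}}}f^{\nu/\mu}f^\nu .
$$

Fix a standard tableau $T$ of shape $\mu$. There are $f^\mu(n+j)!/n!$ permutations of $n+j$ letters whose first $n$ entries have Robinson-Schensted recording tableau $T$. By Schensted's theorem, the inner sum counts those among them with no decreasing subsequence longer than $N$. If $\pi_j$ is their fraction, then

$$
c_\mu=\frac{g^nf^\mu}{n!}\sum_j\frac{g^{2j}}{j!}\,\pi_j .
$$

Choose one of these $f^\mu(n+j)!/n!$ permutations uniformly. The relative order of its last $j$ entries is uniform; let $L_j$ be the length of their longest decreasing subsequence. For the first $n$ entries that length is $r$. For the whole permutation it therefore lies between $L_j$ and $L_j+r$, so

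$$
\mathbb P(L_j\le N-r)\le\pi_j\le\mathbb P(L_j\le N).
$$

Summing over $j$ and dividing by $c_0=e^{g^2}\,\mathbb P(L\le N)$ proves (9).

For each $a>2$, it is known that $\mathbb P(L>ag)=O(e^{-cg})$ [19]. At strong coupling $g=Np$, so this gives the exponential accuracy stated in Result 4. In particular, for $p<\frac12$,

$$
W_k=\frac{g^k}{k!}\big(1+O(e^{-cN})\big)\qquad\text{uniformly over all }k\ge0 .
$$

The $U(N)$ integral retains the first term of (5) and none of the Bessel terms.

## 4 General actions, examples and discussion

The recurrences in Section 2 came from the denominators of (12), which alternate in sign from one eigenvalue to the next. In the integral, the Vandermonde determinant cancels these denominators exactly.

Let $P(z)=\prod_{l\ge2}(1-z/z_l)$, and let $\Delta'$ be the Vandermonde determinant of $z_2,\dots,z_N$. Then $|\Delta|^2=|P(z_1)|^2|\Delta'|^2$, while the $j=1$ denominator in (12) is $\overline{P(z_1)}$. By permutation symmetry, for either group,

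$$
W_k=N\,\frac{\int z_1^k\,P(z_1)\,|\Delta'|^2e^{-S}}{\int|P(z_1)|^2\,|\Delta'|^2e^{-S}} .\tag{25}
$$

The numerator has no poles on the circle, so $z_1$ can be moved into the disc.

**Single-trace actions.** Let $V$ be admissible and the group be $U(N)$. Write $\langle\cdot\rangle'$ for the average over $z_2,\dots,z_N$ with weight $|\Delta'|^2e^{-N\sum_{l\ge2}V(\phi_l)}$.

After normalizing by this weight, the denominator of (25) is $\int d\phi\,e^{-NV}\langle|P(e^{i\phi})|^2\rangle'$. Restrict $\phi$ to $\mathcal I$ and apply Jensen's inequality to both averages. By (11), the denominator is at least $e^{N(2\ell+o(1))}$.

In the numerator, move the contour to $z_1=e^{i\phi-y}$ with small fixed $y>0$. There $\ln|1-z_1/z_l|$ is bounded and continuous in $z_l$. The large deviation bound of [11] then gives $\langle|P(z_1)|\rangle'\le e^{N(u(z_1)+o(1))}$, uniformly in $\phi$. Thus

$$
\tfrac1N\ln|W_k|\le-\frac{yk}N+\max_\phi\big[u(e^{i\phi-y})-\mathrm{Re}\,V(\phi+iy)-2\ell\big]+o(1),
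$$

with an error independent of $k$.

By (11), (15) and $\mathrm{Re}\,V(\phi+iy)=V(\phi)+O(y^2)$, the bracket is at most

$$
H-\tfrac12\big(V(\phi)-V(\phi_*)\big)+y\big(\pi\rho(\phi)-\tfrac12\big)+o(y).
$$

The minimum of $V$ is unique and $\rho$ is continuous, so the maximum of this expression is $H+yx_0+o(y)$. Choosing $y$ small and then $N$ large proves (10).

**Multi-trace actions.** Let

$$
G(\zeta)=\mathrm{diag}\big(e^{i\zeta},e^{-i\zeta/(N-1)},\dots,e^{-i\zeta/(N-1)}\big),
$$

which has unit determinant. Assume that there are $\alpha,y>0$, independent of $N$, with the following property. For every diagonal $U$ in the group, $S[UG(\zeta)]$ is holomorphic near the strip $0\le\mathrm{Im}\,\zeta\le y$, and $|\partial_\zeta S|\le\alpha N$ in that strip.

Put $Z'=\int|\Delta'|^2e^{-S}$. The numerator of (25) is invariant under $U\to UG(\zeta)$ for real $\zeta$, and hence, by analyticity, for $\zeta=iy$. The factor $|\Delta'|^2$ depends only on ratios of $z_2,\dots,z_N$ and is unchanged. Each factor of $P$ has modulus at most $2$. The integral in the numerator is therefore bounded by $e^{-ky}2^{N-1}e^{\alpha Ny}Z'$.

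In the denominator, average over real $|\zeta|\le\pi(N-1)/N$. This rotates the ratios $z_1/z_l$ through a full turn and changes $S$ by at most $\pi\alpha N$. The mean of $|P|^2$ over the circle is at least $|P(0)|^2=1$. So the denominator is at least $e^{-\pi\alpha N}Z'$, and

$$
|W_k|\le N\,2^{N-1}\,e^{\alpha N(\pi+y)}\,e^{-yk}.\tag{26}
$$

This completes Result 5.

**Examples.** Free $\mathcal N=4$ Yang-Mills theory on the unit sphere at inverse temperature $\beta$ has the action [2]

$$
S=-\sum_{n\ge1}\frac{\gamma_n}n\,\mathrm{Tr}\,U^n\,\mathrm{Tr}\,U^{-n},\qquad\gamma_n=O(e^{-n\beta}).
$$

In the strip, $|\mathrm{Tr}(UG)^{\pm n}|\le Ne^{ny}$ and $|\partial_\zeta\mathrm{Tr}(UG)^{\pm n}|\le2ne^{ny}$. The assumption therefore holds for any $y<\beta/2$, with $\alpha=4\sum_n|\gamma_n|e^{2ny}$. At every temperature, $-\frac1N\ln|W_k|$ grows at least linearly in $k/N$ and cannot be periodic.

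Our second example shows that the period of the frozen character need not come from a maximum of the density. Take

$$
V=-\tfrac35\cos\phi+\tfrac1{10}\cos2\phi,\qquad2\pi\rho=1+\tfrac35\cos\phi-\tfrac15\cos2\phi .
$$

This density is positive and has $u=V/2$ on the circle, so it is the equilibrium density. The potential is admissible with $\phi_*=0$, and Result 1 gives the period $2\pi\rho(0)=7/5$. But $\phi=0$ is a local *minimum* of $\rho$. Both maxima of $2\pi\rho$ equal $57/40$.

When $\rho'(\phi_*)\ne0$, equation (4) shows that successive peaks broaden, with widths growing linearly in $m$. Broadening was also observed numerically in [4].

**Discussion.** The test of fluctuations in [4] expanded the inserted operator to second order in the displacements $\delta\phi_j$. Equation (13) indicates why that test missed the cancellation. The operator depends on $K\delta\phi_j$, which is not small when $\delta\phi_j$ is comparable to the eigenvalue spacing. The omitted orders therefore carry no suppression by $1/N$. In the Gross-Witten model, Result 3 also rules out the proposed bound states of partons, since each added box costs at least as much free energy as the one before.

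Some questions remain open. We obtained the frozen curve between the peaks only for $\tilde U$ at strong coupling. For multi-trace actions, (26) excludes periodicity but does not exclude finitely many secondary maxima. For strongly coupled $\mathcal N=4$ Yang-Mills theory the effective action is unknown, and our conclusion there is conditional on the analyticity assumption.
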